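\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Optimal constants for the location of hot spots]{Optimal constants for the location of the hot spots of the torsional rigidity function}
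\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnanini and Poggesi proved that, in a mean convex domain of $\RR^N$, the distance to the boundary of a maximum point of the torsional rigidity function is at least $1/\sqrt N$ times the inradius. We study the best constant in this estimate.

For convex domains, we improve the constant in every dimension, and we show that the best one equals $\sqrt{(\log N+2+\log(2/\pi)+o(1))/N}$ as $N\to\infty$.

In the plane, we replace $1/\sqrt2$ by $3-\sqrt5$. We also prove that the best constant is attained, and that every extremal domain is the convex hull of a disc and a segment.

For mean convex domains and $N\ge3$, the constant $1/\sqrt N$ turns out to be optimal. In these dimensions we obtain the optimal estimate under any non-positive lower bound on the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

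The hottest point of a uniformly heated conductor, and the fastest stream line of a viscous flow in a pipe, are expected to lie deep inside the body. To say how deep, one has to locate the maximum points of the \textit{torsional rigidity function}, that is, the solution of
\begin{equation}\label{torsion}
-\De u=N \ \mbox{ in } \ \Om,\qquad u=0 \ \mbox{ on } \ \Ga.
\end{equation}
Here $\Om\subset\RR^N$, $N\ge2$, is a bounded domain with boundary $\Ga$. We write $d_\Ga$ for the distance to $\Ga$, $r_\Om=\max_{\ol\Om}d_\Ga$ for the \textit{inradius}, and $z$ for any global maximum point of $u$. If $\Ga$ is of class $C^2$, then $\cM$ is its mean curvature with respect to the inward normal, and $\Ga$ is \textit{mean convex} if $\cM\ge0$.

Magnanini and Poggesi \cite[Theorem 1.1]{MP} proved that
\begin{equation}\label{MP}
\frac{d_\Ga(z)}{r_\Om}\ge\frac1{\sqrt N}
\end{equation}
whenever $\Ga$ is mean convex. Using a gradient bound of Payne and Philippin \cite{PP}, they showed that $r_\Om^2\le2u(z)\le N d_\Ga(z)^2$. The first inequality is an equality for a ball and the second for a slab, so their argument does not tell whether \eqref{MP} can be improved.

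Earlier results in convex domains, mainly on the first eigenfunction, are in \cite{GJ,BMS}. Since \cite{MP}, simply connected planar domains have been treated in \cite{BB}, and sectors and symmetric planar domains in \cite{HLWX}. The works closest to ours are \cite{ABM,EGM}, where estimates of the type \eqref{MP} are derived by comparison with radial solutions. The model used there is selected through the largest value of $|\na u|$ on the boundary, so it depends on the solution. As far as we know, the optimality of \eqref{MP} has not been decided, and no better constant depending only on $N$ is available, even for convex domains.

We begin with convex domains, on which we impose no regularity. Set
$$
c_N=\inf\left\{\frac{d_\Ga(z)}{r_\Om}:\ \Om\subset\RR^N \mbox{ is a bounded convex domain}\right\},
$$
and consider the decreasing function
$$
L(a)=\frac1{\sqrt{2\pi}}\int_a^\infty(s-a)\,e^{-s^2/2}\,ds,\quad a\in\RR.
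$$

\begin{thm}\label{th:convex}
In every bounded convex domain of $\RR^N$, it holds that
\begin{equation}\label{explicit}
L\left(\sqrt N\,\frac{d_\Ga(z)}{r_\Om}\right)<\frac1{4\sqrt N}.
\end{equation}
Moreover,
\begin{equation}\label{asymptotic}
N c_N^2=\log N+2+\log\frac2\pi+o(1) \ \mbox{ as } \ N\to\infty.
\end{equation}
\end{thm}

In particular, for all large $N$ and all bounded convex domains,
$$
\frac{d_\Ga(z)}{r_\Om}>\sqrt{\frac{\log N}{N}},
$$
and this bound is asymptotically attained by tall cones. Since $L(1)=0.0833\ldots$, inequality \eqref{explicit} is stronger than \eqref{MP} for $N\ge10$. A different argument gives $c_N>1/\sqrt N$ for every $N\ge2$ (Remark \ref{rem:allN}).

In the plane, a domain with mean convex boundary is convex, and convex domains can be approximated by smooth ones. Thus $c_2$ is exactly the best constant in \eqref{MP} for $N=2$.

\begin{thm}\label{th:plane}
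In every bounded convex domain of $\RR^2$, it holds that
\begin{equation}\label{plane}
\frac{d_\Ga(z)}{r_\Om}\ge3-\sqrt5=0.7639\ldots
\end{equation}
The infimum $c_2$ is attained. The closure of any domain that attains it is the convex hull of a largest inscribed disc and a segment.
\end{thm}

Hence $c_2$ is a minimum over an explicit family with three parameters. Benson, Laugesen, Minion and Siudeja \cite[Proposition 3.1]{BLMS} showed that $z=(0.39168,0)$, to five decimal places, in the triangle $\{0<x_1<1,\ |x_2|<1-x_1\}$. The inradius of this triangle is $\sqrt2-1$, and so
\begin{equation}\label{upper2}
c_2<0.946.
\end{equation}

Our last result settles the case $N\ge3$ of \eqref{MP} and removes the sign condition on $\cM$. For $\ka\ge0$ and $\de>0$, let $w_\de$ solve
\begin{equation}\label{ode}
w''+\frac{(N-1)\,\ka}{1+\ka s}\,w'=-N,\qquad w(0)=w'(\de)=0,
\end{equation}
and set
$$
W_\ka(\de)=w_\de(\de)=N\int_0^\de\!\int_s^\de\left(\frac{1+\ka t}{1+\ka s}\right)^{N-1}dt\,ds.
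$$
The function $W_\ka$ is increasing, and $W_\ka(\de)\ge W_0(\de)=N\de^2/2$.

\begin{thm}\label{th:curvature}
Let $\Ga$ be of class $C^2$, with $\cM\ge-\ka$ for some $\ka\ge0$. Then
\begin{equation}\label{curvature}
2\,W_\ka(d_\Ga(z))>r_\Om^2.
\end{equation}
For $N\ge3$ this is optimal: if $2W_\ka(\de)>r^2$, there is a smooth bounded domain with $\cM\ge-\ka$ and $r_\Om\ge r$ in which $d_\Ga(z)<\de$ for every maximum point $z$. In particular, for $N\ge3$ the constant in \eqref{MP} is the best possible and is never attained.
\end{thm}

This should be compared with the bound $N d_\Ga(z)^2\ge[1-(N-1)\ka r_\Om]\,r_\Om^2$ of \cite[Section 2.3]{MP}, which gives no information when $(N-1)\ka r_\Om\ge1$.

Some questions remain open. We do not find the numerical value of $c_2$, nor do we decide whether the planar extremals are symmetric. For $N\ge3$, we determine $c_N$ only up to the error in \eqref{asymptotic}.

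Theorem \ref{th:curvature} is the most elementary of the three, and we prove it first, in Section \ref{sec:curvature}. Section \ref{sec:convex} contains the proof of Theorem \ref{th:convex}, whose main ingredient is a comparison between $u$ and a solution of the heat equation on a half-line. Section \ref{sec:plane} is devoted to the plane.

Throughout, $M=u(z)$ and $x=(x',y)\in\RR^{N-1}\times\RR$.

\section{Domains with mean curvature bounded from below}\label{sec:curvature}

\subsection{Bounds for the maximum of $u$}
The first bound below, and the second one for $\ka=0$, are those of \cite{MP}. The estimate on the Laplacian of the distance that appears in the proof is classical (see \cite{Ka}).

\begin{lem}\label{lem:max}
We have $2M\ge r_\Om^2$, with equality only if $\Om$ is a ball. If $\Ga$ is of class $C^2$ with $\cM\ge-\ka$, or if $\Om$ is convex and $\ka=0$, then $M\le W_\ka(d_\Ga(z))$.
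\end{lem}

\begin{proof}
The first claim follows from the strong maximum principle, by comparing $u$ with the solution of \eqref{torsion} in a largest inscribed ball.

Choose $\de$ with $W_\ka(\de)=M$, put $w=w_\de$, and suppose that $d_\Ga(z)<\de$. Note that $w'>0$ on $[0,\de)$. For $\theta<1$ close to $1$, the function $\theta u-w(\min(d_\Ga,\de))$ has a positive maximum $c$ at some $x_0\in\Om$, and necessarily $s_0=d_\Ga(x_0)<\de$. Near $x_0$, the smooth function $\phi=w^{-1}(\theta u-c)$ satisfies $\phi\le d_\Ga$, with equality at $x_0$.

Let $\xi_0\in\Ga$ be a nearest point to $x_0$ and $\nu=(x_0-\xi_0)/s_0$. Since $\phi(x)\le|x-\xi_0|$, we have $\na\phi=\nu$ and $\phi_{\nu\nu}\le0$ at $x_0$. Assume that $\Ga$ is of class $C^2$. Let $\xi(t)$ be a unit speed curve on $\Ga$ that leaves $\xi_0$ in a principal direction $\tau$, with principal curvature $k$. For $b=1/(1+\ka s_0)$, we get
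$$
\phi(x_0+t\tau)\le|x_0+t\tau-\xi(bt)|=s_0+\tfrac12\,b^2(\ka^2s_0-k)\,t^2+o(t^2).
$$
Summing over the principal directions gives
$$
\De\phi(x_0)\le(N-1)\,b^2(\ka^2s_0+\ka)=\frac{(N-1)\,\ka}{1+\ka s_0}.
$$
If $\Om$ is convex, the same holds with $\ka=0$, because $\phi$ lies below the distance to the supporting hyperplane at $\xi_0$. In both cases \eqref{ode} yields $-\theta N=w''(s_0)+w'(s_0)\De\phi(x_0)\le-N$, a contradiction.
\end{proof}

\subsection{Optimality of the bound}
We attach a ball to a domain in which the second bound of Lemma \ref{lem:max} is an equality, or nearly so. A dumbbell with a catenoidal neck already appears in \cite{MP}, and mean convex handles go back to Lawson and Michelsohn \cite{LM}. We construct the neck explicitly.

\begin{proof}[\bf Proof of Theorem \ref{th:curvature}]
Inequality \eqref{curvature} is clear for a ball, and otherwise it follows from Lemma \ref{lem:max}. Now let $N\ge3$ and $2W_\ka(\de)>r^2$. Since $\de$ may be decreased slightly, it is enough to find domains with $d_\Ga(z)\le\de+o(1)$.

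(i) \textit{The two pieces.} Let $D_-$ be a ball of radius $r$. If $\ka=0$, let $D_+$ be the spheroid with semi-axes $\ell,\dots,\ell,\de$. Its torsional rigidity function attains its maximum $\frac N2\,[\de^{-2}+(N-1)\ell^{-2}]^{-1}$ at the center, and we take $\ell$ so large that this exceeds $r^2/2$.

If $\ka>0$, let $s_*>\de$ be the second zero of $w_\de$, and let $D_+$ be a spherical shell with radii $1/\ka$ and $1/\ka+s_*$. Its torsional rigidity function is $w_\de(|x|-1/\ka)$, with maximum $W_\ka(\de)>r^2/2$.

In both cases $\pa D_+$ has $\cM\ge-\ka$, and the maximum points lie within distance $\de$ of $\pa D_+$.

(ii) \textit{The neck.} Place $D_\pm$ in $\{\pm y>0\}$, symmetrically about the $y$-axis and touching at the origin. Near the origin, $\pa D_\pm$ is a graph $\pm y=f_\pm(\rho)$, where $\rho=|x'|$. We drop the subscript and put $m=\rho f'/\sqrt{1+f'^2}$. Near $0$, $m$ is increasing and comparable to $\rho^2$. For any such radial graph,
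$$
(N-1)\,\cM=\rho^{2-N}(\rho^{N-3}m)'.
$$
As $N\ge3$, the graph is mean convex whenever $m$ is non-negative and non-decreasing.

Fix a smooth non-decreasing function $\chi$ with $\chi(s)\ge s$, $\chi=1$ on $[0,1/2]$, and $\chi(s)=s$ for $s\ge2$. For small $\ve>0$, set
$$
m_\ve=\ve\,\chi(m/\ve),\qquad f_\ve(\rho)=\int_\ve^\rho\frac{m_\ve(s)\,ds}{\sqrt{s^2-m_\ve(s)^2}}\quad(\rho\ge\ve).
$$
We have $m_\ve=\ve$ on $[\ve,3\ve]$ and $m\le m_\ve\le\max(m,2\ve)$, so $f_\ve$ is well defined. Its graph is mean convex, and for $\rho\le3\ve$ it is the catenoid $\rho=\ve\cosh(y/\ve)$. The difference $f_\ve-f$ is non-decreasing and is positive at $3\ve$. Beyond the point $\rho_\ve=O(\sqrt\ve)$ where $m=2\ve$, it equals a constant $t_\ve$, and $t_\ve\to0$.

The two modified graphs join smoothly along $\{\rho=\ve,\ y=0\}$. We thus obtain a smooth domain $\Om_\ve$ whose boundary $\Ga_\ve$ has $\cM\ge-\ka$. It contains the translates $D^\ve_\pm=D_\pm\pm t_\ve^\pm e_N$, and it coincides with their union outside a ball $B_\eta(0)$, where $\eta\to0$ as $\ve\to0$. In particular, $r_{\Om_\ve}\ge r$.

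(iii) \textit{The maximum points.} Let $u_\ve$ and $v_\ve$ solve \eqref{torsion} in $\Om_\ve$ and in $D^\ve_+\cup D^\ve_-$. These functions are uniformly bounded, so the maximum principle gives
$$
0\le u_\ve-v_\ve\le C\,(\eta/|x|)^{N-2} \ \mbox{ in } \ \Om_\ve\setminus \ol{B_\eta(0)}.
$$
By \eqref{curvature}, the maximum points $z_\ve$ of $u_\ve$ stay away from $\Ga_\ve$, and hence from the origin. They therefore accumulate only at maximum points of the solution in $D_+$. Every point of $\pa D^\ve_+$ is within $2\eta$ of $\Ga_\ve$, so $d_{\Ga_\ve}(z_\ve)\le\de+o(1)$.
\end{proof}

\begin{rem}[The first eigenfunction]
For mean convex domains, \cite[Theorem 1.2]{MP} bounds the same ratio for the first Dirichlet eigenfunction by $\pi/(2\sqrt{\lambda_1(B)})$, where $B$ is the unit ball. For $N\ge3$ this constant is also optimal. Take $\ka=0$, $r=1$ and $\de>\pi/(2\sqrt{\lambda_1(B)})$. For $\ell$ large, $\lambda_1(\Om_\ve)\le\lambda_1(D_+)<\lambda_1(B)$. Hence the eigenfunctions with maximum $1$, which vanish on $\pa D_-^\ve$ outside a shrinking cap, tend to zero locally uniformly in the ball. By the quoted bound, their maximum points stay away from $\Ga_\ve$. So they lie in $D_+^\ve$, where $d_{\Ga_\ve}\le\de+o(1)$.
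\end{rem}

\section{Maximum points in convex domains}\label{sec:convex}

From now on, $\Om$ is convex. We recall that $\sqrt u$ is then concave \cite{ML,Ke}. As $u$ is analytic, $z$ is unique.

\subsection{Bounds for $u$ and its gradient}
We use the classical harmonic functions generated by dilations,
$$
h_q(x)=2u(x)+(q-x)\cdot\na u(x),\qquad q\in\RR^N,
$$
and Weinberger's function $|\na u|^2+2u$ (see \cite{We}). Notice that $h_q(z)=2M$ for every $q$.

\begin{lem}[Gradient estimate]\label{lem:gradient}
For every $m\ge0$, the function $\sqrt{|\na u|^2+2(u-m)}$ is subharmonic in $\{u>m\}$. If $B_1(p)\subset\Om$, then
\begin{equation}\label{hS}
\sqrt{|\na u|^2+2u}\le h_p \ \mbox{ in } \ \Om.
\end{equation}
\end{lem}

\begin{proof}
For $P=|\na u|^2+2(u-m)$, we have $\na P=2(\na^2u+I)\na u$ and $\De P=2|\na^2u+I|^2$. Thus $|\na P|^2\le2P\De P$ in $\{u>m\}$, which is the first claim.

If $q\in\Om$ and $s<1$, then $q+s(\Om-q)\subset\Om$, and hence $s^2u(q+(x-q)/s)\le u(x)$. Differentiating at $s=1$ gives $h_q\ge0$. Letting $q$ vary in $B_1(p)$, we obtain $h_p\ge|\na u|$. So the subharmonic function $\sqrt{|\na u|^2+2u}-h_p$ is at most $\sqrt{2u}$, which vanishes on $\Ga$. The maximum principle gives \eqref{hS}.
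\end{proof}

For $y,t>0$, define
$$
U(y,t)=N\int_0^t\operatorname{erf}\Bigl(\frac y{2\sqrt s}\Bigr)ds,\qquad
G(y,t)=U_y(y,t)=2N\sqrt{2t}\,L\Bigl(\frac y{\sqrt{2t}}\Bigr).
$$
Then $0<U<Nt$, $U_{tt}<0$, and
\begin{equation}\label{UG}
U_t=U_{yy}+N,\qquad G_t=G_{yy}=\frac{N e^{-y^2/4t}}{\sqrt{\pi t}},\qquad
A:=\frac{U_t}{G_t}=\int_0^y e^{(y^2-s^2)/4t}\,ds.
\end{equation}
In particular, $A_y>0$ and $A_t<0$. Also, $G(y,\cdot)$ increases from $0$ to $\infty$. We recall that $L$ is log-concave and that
\begin{equation}\label{L}
L(a)\sim\frac{e^{-a^2/2}}{\sqrt{2\pi}\,a^2},\qquad -\frac{L'(a)}{L(a)}\sim a \ \mbox{ as } \ a\to\infty.
\end{equation}

The next lemma is the key to Theorem \ref{th:convex}. Reading a variable off a model solution is the device behind the pseudo-radial functions of \cite{ABM}. Here that variable is a time.

\begin{lem}[Comparison with the heat equation]\label{lem:heat}
Suppose that $\Om\subset\{y>0\}$, and let $g$ be a positive harmonic function in $\Om$ with $g\ge u_y$. Define $t(x)>0$ by $G(y,t(x))=g(x)$. Then $u(x)\le U(y,t(x))$ in $\Om$. In particular,
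\begin{equation}\label{gG}
g\ge G(y,u/N) \ \mbox{ in } \ \Om.
\end{equation}
\end{lem}

\begin{proof}
Put $V(x)=U(y,t(x))$. We have
\begin{align*}
\De V&=U_{yy}+2U_{yt}\,t_y+U_{tt}|\na t|^2+U_t\De t,\\
0=\De g&=G_{yy}+2G_{yt}\,t_y+G_{tt}|\na t|^2+G_t\De t.
\end{align*}
Subtracting $A$ times the second line from the first and using \eqref{UG}, we find
\begin{equation}\label{DV}
\De V=-N+2\,G_tA_y\,t_y+G_tA_t\,|\na t|^2.
\end{equation}

Let $0<\theta<1$, and suppose that $\theta u-V$ is positive somewhere. Since $V>0$ and $u=0$ on $\Ga$, this function attains its maximum at an interior point. At that point $\theta u_y=V_y=g+U_t\,t_y$. As $\theta u_y\le g$, we infer that $t_y\le0$. Then \eqref{DV} gives $\De(\theta u-V)\ge(1-\theta)N>0$, which is impossible at a maximum. Hence $u\le V$. Finally, $V<Nt$ gives \eqref{gG}.
\end{proof}

For the lower bounds in Theorem \ref{th:convex}, we normalize as follows. We scale $\Om$ so that $r_\Om=1$, fix a ball $B_1(p)\subset\Om$, and write $h=h_p$ and $d=d_\Ga(z)$. Using a supporting hyperplane at a nearest point to $z$, we choose coordinates such that
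\begin{equation}\label{normal}
\Om\subset\{y>0\}\quad\mbox{and}\quad y(z)=d.
\end{equation}

\begin{proof}[\bf Proof of \eqref{explicit}]
By \eqref{hS}, Lemma \ref{lem:heat} applies to $g=(h+u_y)/2$, and $g(z)=M$. Thus, for $t=t(z)$,
$$
G(d,t)=M\le U(d,t)<Nt.
$$
Since $M\ge1/2$, we have $t>t_0=1/(2N)$. The ratio $G/U$ increases with $t$, because $G$ and $U$ vanish at $t=0$ and $G_t/U_t=1/A$ increases. Therefore
$$
2\sqrt N\,L(\sqrt N d)=G(d,t_0)\le U(d,t_0)<\tfrac12. \qedhere
$$
\end{proof}

\subsection{The case of a tall cone}

\begin{prop}\label{prop:cone}
Let $H=\log N$ and $\Om=\{0<y<H,\ |x'|<1-y/H\}$. As $N\to\infty$,
$$
N\,\frac{d_\Ga(z)^2}{r_\Om^2}\le\log\frac{2N}\pi+2+o(1).
$$
\end{prop}

\begin{proof}
We have $r_\Om=\sqrt{1+H^{-2}}-1/H\ge1-1/H$ and, by symmetry, $z=(0,y_0)$ for some $y_0>0$.

Put $t_0(x')=(1-|x'|^2)/(2N-2)$, so that $\De t_0=-1$. By \eqref{UG},
$$
\De\,[U(y,t_0(x'))]=-N+U_{tt}|\na t_0|^2\le-N.
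$$
Hence $u\le U(y,t_0(x'))$ in $\Om$, and so $u_y\le G(0,t_0(x'))$ on the base.

Next, let $\eta=N^{-1/4}$ and $t(x')=(1+\eta)\,t_0(x')+\eta/N$. For large $N$, we have $\eta/N\le t\le1/N$ and $|\na t|\le2/N$. Since $G_{tt}\le G_t\,y^2/(4t^2)$,
$$
\De\,[G(y,t(x'))]=-\eta\,G_t+G_{tt}|\na t|^2\le G_t\,(y^2\eta^{-2}-\eta).
$$
This is non-positive if $y^2\le\eta^3$. Otherwise $y^2/4t\ge N^{1/4}/4$, and \eqref{UG} shows that it is at most $1/N$ for large $N$. So $G(y,t(x'))+u/N^2$ is superharmonic in $\Om$.

Let $q=(0,H)$ be the vertex. The harmonic function $h_q$ is bounded, as $\na u$ is bounded in a convex domain. It vanishes on the lateral surface and equals $Hu_y$ on the base. The vertex and the rim of the base form a polar set, so the maximum principle gives
$$
h_q\le H\,[G(y,t(x'))+u/N^2] \ \mbox{ in } \ \Om.
$$

We evaluate this at $z$, where $h_q=2M\ge r_\Om^2=1-o(1)$. Setting $b=y_0/\sqrt{2t(0)}$ and noting that $2Nt(0)=1+O(\eta)$, we obtain
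$$
2\sqrt N\,L(b)\ge\frac{1-o(1)}{\log N}.
$$
By \eqref{L}, for each fixed $s$ we have $2\sqrt N\,L\bigl(\sqrt{\log(2N/\pi)+s}\bigr)\sim e^{-s/2}/\log N$. Thus $b^2\le\log(2N/\pi)+o(1)$. The claim follows, since
$$
N d_\Ga(z)^2/r_\Om^2\le b^2\,(1+O(\eta))\,(1-1/\log N)^{-2}. \qedhere
$$
\end{proof}

\subsection{The best constant in large dimension}
Inequality \eqref{explicit} already gives $Nc_N^2\ge\log N-2\log\log N-O(1)$. To reach \eqref{asymptotic}, we use the fact that \eqref{hS} is almost an equality at $z$ in a nearly extremal domain.

\begin{proof}[\bf Proof of \eqref{asymptotic}]
The upper bound is Proposition \ref{prop:cone}. For the lower bound, take for each $N$ a convex domain, normalized as in \eqref{normal}, with $Nd^2\le Nc_N^2+1/N$. Then $Nd^2\le\log N+2$ for large $N$. Set
$$
R=\sqrt{2M},\qquad a=\frac{\sqrt N\,d}R,\qquad\gamma=G(d,M/N)=2\sqrt N\,R\,L(a).
$$
Lemma \ref{lem:max} gives $1\le R^2\le Nd^2$, and \eqref{gG} with $g=h$ gives $\gamma\le R^2$. By \eqref{L}, it follows that $a^2\ge(1-o(1))\log N$. As $R^2a^2\le\log N+2$, we conclude that
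\begin{equation}\label{prelim}
R\to1,\qquad a^2\sim\log N,\qquad\frac c{\log N}\le\gamma\le2,
\end{equation}
for an absolute constant $c>0$ and large $N$. We shall prove that
\begin{equation}\label{key}
R^2-R\ge(1-o(1))\,\gamma.
\end{equation}

(i) \textit{A superharmonic function.} Let $\beta=(\log N)^{-1/2}$ and $\Om'=\{u>M-2\beta\}$. On $\ol{\Om'}$, define
$$
\Sigma=\sqrt{|\na u|^2+2(u-M+2\beta)},\qquad
\Theta=h-\frac{2\sqrt\beta\,\Sigma+R^2-4\beta}{R}.
$$
By Lemma \ref{lem:gradient}, $\Theta$ is superharmonic in $\Om'$, and $\Theta(z)=R^2-R$. The Cauchy--Schwarz inequality and \eqref{hS} give
$$
2\sqrt\beta\,\Sigma+R^2-4\beta\le R\sqrt{\Sigma^2+R^2-4\beta}=R\sqrt{|\na u|^2+2u}\le R\,h,
$$
so $\Theta\ge0$. Since also $\Sigma\le h$ and $R\ge1$, we have
\begin{equation}\label{Theta}
\Theta\ge\bigl[(1-2\sqrt\beta)\,h-R\bigr]^+.
\end{equation}

(ii) \textit{A short Brownian run.} Let $X_t$ be the Brownian motion with generator $\De$ started at $z$, and let $T=\beta/N$. Let $\sigma$ be the smallest of $T$, the exit time from $\Om'$, and the first time at which $h(X_t)\ge N^{1/4}$. By optional stopping and \eqref{hS},
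$$
\EE\,h(X_\sigma)=R^2,\qquad
\EE\,[u(X_\sigma)-M+N\sigma]^2=2\,\EE\int_0^\sigma|\na u(X_t)|^2dt\le2N^{-1/2}.
$$
By Markov's inequality, the event
$$
\cE=\bigl\{h(X_\sigma)<N^{1/4},\ |u(X_\sigma)-M+N\sigma|\le N^{-1/8}\bigr\}
$$
satisfies $\PP(\cE^c)=O(N^{-1/4})$. On $\cE$ we have $u(X_\sigma)\ge M-\beta-N^{-1/8}>M-2\beta$, and hence $\sigma=T$.

Extend $G$ to all real $y$ by its formula in terms of $L$, and put
$$
t_1=\frac{M-\beta-N^{-1/8}}N,\qquad Y=y(X_T),\qquad Z=G(Y,t_1).
$$
By \eqref{gG}, $h(X_T)\ge Z$ on $\cE$. We now combine $\Theta(z)\ge\EE\,\Theta(X_\sigma)$ with \eqref{Theta} and the inequality $(s-R)^+\ge s-\sqrt{Rs}$, valid for $s\ge0$. This gives
\begin{equation}\label{three}
R^2-R\ge(1-2\sqrt\beta)\,\EE Z-\bigl(\PP(\cE^c)\,\EE Z^2\bigr)^{1/2}-\sqrt R\;\EE\sqrt Z.
\end{equation}

(iii) \textit{The moments of $Z$.} The variable $Y$ is Gaussian with mean $d$ and variance $2T$, and $G$ solves the heat equation on the line. By \eqref{L} and \eqref{prelim},
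$$
\EE Z=G(d,t_1+T)=G\bigl(d,(M-N^{-1/8})/N\bigr)=(1+o(1))\,\gamma.
$$
Log-concavity gives $Z\le G(d,t_1)\,e^{-\lambda(Y-d)}$, where $\lambda=-G_y(d,t_1)/G(d,t_1)$. Since $d^2/(2t_1)-a^2\sim2\beta\log N$, formulas \eqref{L} and \eqref{prelim} yield
$$
G(d,t_1)=e^{-(1+o(1))\sqrt{\log N}},\qquad\lambda^2T\sim\sqrt{\log N}.
$$
Consequently, for each fixed $\theta>0$,
$$
\EE Z^\theta\le G(d,t_1)^\theta e^{\theta^2\lambda^2T}=e^{(\theta^2-\theta+o(1))\sqrt{\log N}}.
$$
Taking $\theta=2$ and $\theta=1/2$, we see that the last two terms in \eqref{three} are $o(1/\log N)$, and hence $o(\gamma)$. This proves \eqref{key}.

(iv) \textit{Conclusion.} Let $s=(R-1)\,a^2$. By \eqref{key} and \eqref{L}, $s\ge(1-o(1))\sqrt{2N/\pi}\,e^{-a^2/2}$. Therefore
$$
Nd^2=R^2a^2\ge a^2+2s\ge\log\frac{2N}\pi+2\,(s-\log s)-o(1)\ge\log\frac{2N}\pi+2-o(1). \qedhere
$$
\end{proof}

\section{The planar case}\label{sec:plane}

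\subsection{An explicit bound}
The following lemma holds in any dimension.

\begin{lem}\label{lem:harnack}
Let $\Om\subset\RR^N$ be convex, with $r_\Om=1$, and let $d=d_\Ga(z)$. If $0<\rho\le1-d$, then
$$
d^2\ge\frac{(1+\rho)^2(1-\rho)}{N+(N-2)\rho}.
$$
\end{lem}

\begin{proof}
We may assume that $B_1(0)\subset\Om$. Then $|z|\ge1-d\ge\rho$, so the point $x=\rho z/|z|$ lies between $0$ and $z$. By the concavity of $\sqrt u$, the radial derivative of $u$ at $x$ is non-negative.

The function $\varphi=u-(1-|\cdot|^2)/2$ is harmonic and non-negative in $B_1(0)$. Differentiating its Poisson integral, we obtain
$$
\rho\le\pa_\rho\varphi(x)\le\frac{N+(N-2)\rho}{1-\rho^2}\,\varphi(x).
$$
By Lemma \ref{lem:max}, $Nd^2\ge2u(x)=1-\rho^2+2\varphi(x)$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of \eqref{plane}]
Let $r_\Om=1$ and $d<1$. Lemma \ref{lem:harnack} with $N=2$ and $\rho=1-d$ gives $2d\ge(2-d)^2$, and so $d\ge3-\sqrt5$.
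\end{proof}

\begin{rem}\label{rem:allN}
For $N\ge3$, either $d>1-1/N$ or we can take $\rho=1/N$. In both cases $Nd^2\ge1+1/[N(N+2)]$. Thus $c_N>1/\sqrt N$ in every dimension.
\end{rem}

\subsection{Extremal domains}
Let $N=2$. Suppose that convex domains converge to a bounded convex domain $\Om$ in the Hausdorff sense. They are then squeezed between dilates of $\Om$, so the solutions of \eqref{torsion} converge uniformly. Hence $z$, $d_\Ga(z)$ and $r_\Om$ depend continuously on $\Om$.

We also need the known fact that $\na^2u(z)$ is invertible. Here is a short proof. If it fails, then in suitable coordinates $z=0$ and the harmonic function $u-M+x_2^2$ vanishes at $0$ to some order $j\ge3$, which is finite because $\Om$ is bounded. Then $u_1^2=O(|x|^{2j-2})$, while the leading term of $u_{11}$ has degree $j-2$ and changes sign. This contradicts the inequality $2u\,u_{11}\le u_1^2$, which follows from the concavity of $\sqrt u$.

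\begin{proof}[\bf End of the proof of Theorem \ref{th:plane}]
(i) \textit{Existence.} Take a minimizing sequence of domains with inradius $1$, all containing the same unit disc. If the diameters were unbounded, the domains would contain, along a subsequence, ellipses with semi-axes $a\to\infty$ and $b\to1$. Lemma \ref{lem:max} would then give $d_\Ga(z)^2\ge M\ge a^2b^2/(a^2+b^2)\to1$, contradicting \eqref{upper2}. So the diameters are bounded, and Blaschke's selection theorem provides a minimizer.

(ii) \textit{A first order condition.} Let $\Om$ be any minimizer, normalized as in \eqref{normal}, and let $B=B_1(p)\subset\Om$. Call a bounded convex domain $\Om'$ \textit{admissible} if $B\subset\Om'\subset\{y>0\}$. The maximum point $z'$ of an admissible domain satisfies
$$
y(z')\ge d_{\pa\Om'}(z')\ge c_2\,r_{\Om'}\ge c_2=y(z).
$$

Let $\Om_n\to\Om$ be admissible, each strictly containing $\Om$ or strictly contained in it. Denote by $u_n$ and $z_n$ the corresponding solutions and maximum points. In a fixed disc about $z$, the function $v_n=u_n-u$ is harmonic and has one sign. By Harnack's inequality, its first and second derivatives are $O(|v_n(z)|)$ near $z$. Expanding the equation $\na u(z_n)+\na v_n(z_n)=0$, we find
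$$
y(z_n)-y(z)=\pa_ev_n(z)+O(v_n(z)^2),\qquad\mbox{where } e=-[\na^2u(z)]^{-1}e_2.
$$
Therefore
\begin{equation}\label{first}
\liminf_{n\to\infty}\frac{\pa_ev_n(z)}{|v_n(z)|}\ge0.
\end{equation}

Identify $\RR^2$ with $\mathbb C$. Let $F$ map $\Om$ conformally onto the unit disc, with $F(z)=0$ and $\ell=2F'(z)\,e>0$. It extends to a homeomorphism of the closures, so
$$
\Ga_+=\{\xi\in\Ga:\re F(\xi)>0\}
$$
is an open arc. We shall use two consequences of the formulas for the disc. If $v$ is harmonic in $\Om$ and continuous on $\ol\Om$, and $\omega$ is the harmonic measure at $z$, then
\begin{equation}\label{poisson}
v(z)=\int_\Ga v\,d\omega,\qquad\pa_ev(z)=\ell\int_\Ga v\,\re F\,d\omega.
\end{equation}
Moreover, differentiating the Green's function $\cG$ of $\Om$ in its first variable gives
\begin{equation}\label{green}
\frac{\pa_e\cG(z,\zeta)}{\cG(z,\zeta)}=\frac\ell2\,\frac{|F(\zeta)|^{-2}-1}{-\log|F(\zeta)|}\,\re F(\zeta)\to\ell\,\re F(\xi) \ \mbox{ as } \ \zeta\to\xi\in\Ga.
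\end{equation}

(iii) \textit{Every extreme point of $\ol\Om$ on $\Ga_+$ lies on $\pa B$.} Suppose that $\xi\in\Ga_+\setminus\ol B$ is an extreme point, and let $\Om_n$ be the interior of $\conv(\ol\Om\setminus B_{1/n}(\xi))$. For large $n$, this domain is admissible and strictly contained in $\Om$.

Extended by zero, $u_n$ satisfies $-\De u_n\le2$ in the sense of distributions. So $-v_n=u-u_n$ is superharmonic in $\Om$, and it vanishes on $\Ga$. It is therefore the Green potential of a non-zero positive measure supported in $\Om\setminus\Om_n\subset\ol{B_{1/n}(\xi)}$. By \eqref{green},
$$
\pa_ev_n(z)/|v_n(z)|\to-\ell\,\re F(\xi)<0,
$$
which contradicts \eqref{first}.

(iv) \textit{The set $\ol\Om$ equals the intersection $K$ of $\{y\ge0\}$ with all the closed half-planes that support $\Om$ at points of $\Ga_+$.} Suppose that there is $q\in K\setminus\ol\Om$. For small $t>0$, let $\Om_t$ be the interior of the convex hull of $\ol\Om$ and $(1-t)\ol\Om+tq$. This domain is admissible and $\Ga_+\subset\pa\Om_t$. Thus $v_t=u_t-u$ is non-negative in $\Om$ and vanishes on $\Ga_+$. Every point of $\Ga$ is within $O(t)$ of a supporting line of $\Om_t$, so comparison with a strip gives $v_t\le Ct$ on $\Ga$.

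On the other hand, $u_t(x)\ge(1-t)^2u\bigl((x-tq)/(1-t)\bigr)$, and so
$$
\liminf_{t\to0^+}v_t(x)/t\ge-h_q(x) \ \mbox{ for } \ x\in\Om.
$$
Along a ray from $q$ that meets $\Om$, the function $u(q+s\nu)/s^2$ grows from zero to positive values, and its derivative is $-h_q/s^3$. Hence $h_q<0$ at some point of $\Om$. Harnack's inequality then gives $v_t(z)\ge ct$ for some $c>0$ and all small $t$.

Choose $\eta>0$ such that $\omega(\{|\re F|<\eta\})\le c/(2C)$. By \eqref{poisson}, the set $\{\re F\le-\eta\}$ carries at least $ct/2$ of the integral $\int_\Ga v_t\,d\omega$, and therefore $\pa_ev_t(z)\le-\ell\,\eta\,c\,t/2$. Since $v_t(z)\le Ct$, this contradicts \eqref{first}.

(v) \textit{The shape of $\Om$.} By (iii), each point of $\Ga_+$ lies on $\pa B$ or in the interior of a segment of $\Ga$. In both cases its supporting line is unique. So the outward normal is continuous on $\Ga_+$, and its values fill an arc $I$ of the unit circle.

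All these supporting lines are tangent to $B$. To see this, take a maximal segment of $\Ga$ that meets $\Ga_+$. If neither endpoint were in $\Ga_+$, the connected set $\Ga_+$ would lie in that segment. By (iv), $\ol\Om$ would then be the intersection of two half-planes, and hence unbounded. So one endpoint is in $\Ga_+$, and it belongs to $\pa B$ by (iii).

It now follows from (iv) that
$$
\ol\Om=\{y\ge0\}\cap Q,\qquad Q=\{x:(x-p)\cdot n\le1 \mbox{ for all } n\in I\}.
$$
The set $Q$ has at most one extreme point $V$ outside $\ol B$. If $V$ exists and $y(V)\ge0$, then $\ol\Om=Q$ is the convex hull of $\ol B$ and the segment $[p,V]$. Otherwise, every extreme point of $\ol\Om$ lies in $\ol B$ or in the segment $S=\ol\Om\cap\{y=0\}$, and hence $\ol\Om=\conv(\ol B\cup S)$.
\end{proof}

\end{document}
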